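\documentclass[a4paper,11pt]{article}
\usepackage[margin=26mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\cL}{\mathcal{L}}
\newcommand{\Rset}{\mathbb{R}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{problem}{Problem}

\title{A short proof for blocking optimal $k$-arborescences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A \textbf{$k$-arborescence} of a digraph is an arc set that can be partitioned into $k$ spanning
arborescences. Bern\'ath and Kir\'aly showed that, for fixed $k$, a smallest arc set meeting all
minimum cost $k$-arborescences can be found in polynomial time. Their algorithm rests on a formula
for the optimum that is valid when the optimum is at least $k$. We prove this formula by a single
induction in a graphic matroid. The proof also leads to an algorithm that is polynomial when $k$ is
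part of the input, which answers a question of theirs.
\end{abstract}

\section{Introduction}

A \textbf{transversal} of a set family is a set that meets all of its members. For the bases of a
matroid, finding a minimum transversal is the minimum cut, or cogirth, problem. It is tractable for
graphic matroids and their $k$-fold unions \cite{Kiraly}, but NP-hard for binary matroids
\cite{Vardy}. For the common bases of two matroids, then, efficient algorithms can be expected only
in special cases. Arborescences and their unions are such a case.

Let $D=(V,A)$ be a digraph. An \textbf{arborescence} is a spanning tree of $D$ whose arcs are
directed away from one node, its \textbf{root}. A \textbf{$k$-arborescence} is the union of $k$
arc-disjoint arborescences, and it is \textbf{$s$-rooted} if all of them have root $s$. In both
versions one of minimum cost, called \textbf{optimal}, can be computed in polynomial time
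\cite[Chapter 53]{Schrijver}. The input of the following problems consists of $D$, a positive integer
$k$ and costs $c:A\to\Rset_+$.

\begin{problem}[\textbf{Unrooted version}]\label{prob:1}
Find a smallest arc set that meets every optimal $k$-arborescence.
\end{problem}

\begin{problem}[\textbf{Rooted version}]\label{prob:2}
For a specified node $s$, find a smallest arc set that meets every optimal $s$-rooted
$k$-arborescence.
\end{problem}

Bern\'ath and Pap solved the case $k=1$, where the optimum is the minimum size $\Theta$ of a certain
kind of double cut \cite{BP}, and also the case of uniform costs \cite{BPunions}. Bern\'ath and
Kir\'aly \cite{BK} proved that the optimum equals $\Theta-k+1$ whenever it is at least $k$. They
deduced that both problems are polynomial for fixed $k$, and asked whether this remains true when $k$
is part of the input. Their proof develops matroid-restricted $k$-arborescences and uses the
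truncation of a near supermodular function to attach a matroid to each member of a laminar family. It
then follows the recursive rank formulas of these matroids through two exchange arguments. One
by-product, that the root vectors of optimal $k$-arborescences span a base polyhedron, was later
reproved by Takazawa \cite{Takazawa}; it is not needed here. We know of no other proof of the formula.

We prove the formula (Theorem \ref{thm:main}) using one graphic matroid. Rado's theorem and the
matroid union formula turn any transversal into a simple certificate, which we call a barrier. An
induction (Lemma \ref{lem:key}) then compares barriers with double cuts. Barriers are also easy to
optimize over, so we obtain a polynomial algorithm for all $k$ (Theorem \ref{thm:alg}). No result of
\cite{BK,BP,BPunions} is used in the proofs.

Several ingredients come from earlier work. The passage to laminar families follows \cite{BP,BK}.
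Double cuts, and the view of the case $k=1$ as a problem on the common bases of a graphic matroid and
a partition matroid, are from \cite{BP}. Lemma \ref{lem:key} plays the role of the degree count that
gives $k$ disjoint spanning trees in a $2k$-edge-connected graph, even after $k$ edges are deleted
\cite{CLS}. Searching for a minimum cut with the help of a tree from a maximum packing is Karger's
idea \cite{Karger}; see \cite{CXZ} for a recent use of it in matroids.

Section \ref{sec:variants} removes the costs from the problem, and Section \ref{sec:matroid}
introduces the matroid and the barriers. The formula is proved in Section \ref{sec:blocking}, and the
algorithm is given in Section \ref{sec:alg}.

\subsection{Notation}

The digraph $D=(V,A)$ has $n\ge2$ nodes and no loops; parallel arcs are allowed. For $U\subseteq V$
and $E\subseteq A$, we write $E[U]$ for the set of arcs of $E$ with both ends in $U$, and $A_U$ for
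the set of all arcs with head in $U$, wherever their tail is. Spanning trees are meant in the
undirected sense. A family is \textbf{laminar} if any two of its members are disjoint or nested.

We use three classical theorems; see \cite[Chapters 41, 42 and 53]{Schrijver} for background. The
first is a standard form of Edmonds' theorem on disjoint branchings.

\begin{thm}[Edmonds \cite{Edmonds}]\label{thm:edmonds}
An arc set is a $k$-arborescence if and only if it is the disjoint union of $k$ spanning trees and at
most $k$ of its arcs enter each node. Its decomposition into arborescences can be found in polynomial
time.
\end{thm}

\begin{thm}[Matroid union, {\cite[Chapter 42]{Schrijver}}]\label{thm:union}
Let $M$ be a matroid with rank function $r$. The unions of $k$ independent sets of $M$ are the
independent sets of a matroid $kM$, in which the rank of a set $Y$ is
$\min\{|Y-E|+k\,r(E):E\subseteq Y\}$.
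\end{thm}

\begin{thm}[Rado \cite{Rado}, Perfect \cite{Perfect}]\label{thm:rado}
Let $Y_1,\dots,Y_m$ be sets of elements of a matroid, and let $0\le t\le m$ be an integer. If
$\bigcup_{j\in J}Y_j$ has rank at least $|J|-t$ for every $J\subseteq\{1,\dots,m\}$, then some $m-t$
of the sets have distinct representatives that form an independent set.
\end{thm}

\section{Reductions between the versions of the problem}\label{sec:variants}

Throughout, $\cL$ denotes a laminar family of non-empty subsets of $V$ that contains $V$ and all
singletons. A $k$-arborescence $F$ is \textbf{$\cL$-tight}, or just \textbf{tight}, if $F[W]$ is a
$k$-arborescence on the node set $W$ for every $W\in\cL$. An arborescence has at most $|W|-1$ arcs
inside $W$, with equality exactly when it induces an arborescence on $W$. Hence \emph{a disjoint union
of $k$ arborescences is tight if and only if each of them is tight}. We use this fact without further
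mention.

\begin{problem}[\textbf{Laminar version}]\label{prob:3}
Given $D$, $k$ and $\cL$, find a smallest arc set that meets every tight $k$-arborescence.
\end{problem}

The costs are removed by means of two standard facts.

\begin{thm}\label{thm:classical}
Let $s\in V$ and $c:A\to\Rset_+$, and suppose that $D$ has an $s$-rooted $k$-arborescence.
\begin{enumerate}[(a)]
\item \textup{\cite[Corollary 53.6a]{Schrijver}} The minimum cost of an $s$-rooted $k$-arborescence
equals the minimum of $cx$ over the vectors $x\in[0,1]^A$ that have total value at least $k$ on the
arcs entering each non-empty $Z\subseteq V-s$.
\item \textup{(Fulkerson \cite{Fulkerson})} One can find in polynomial time a set $A'\subseteq A$ and
a laminar family $\cL_0$ of subsets of $V-s$ such that an $s$-rooted arborescence is optimal if and
only if it lies in $A'$ and enters each member of $\cL_0$ exactly once.
\end{enumerate}
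\end{thm}

\begin{thm}\label{thm:reduction}
Problems \ref{prob:1} and \ref{prob:2} reduce to Problem \ref{prob:3}, with the same $k$, in
polynomial time.
\end{thm}

\begin{proof}
We may assume that the family to be blocked is non-empty, so $k\le|A|$. In Problem \ref{prob:1}, add
a node $s$ and, for each $v\in V$, add $|A|+k$ copies of the arc $sv$, each of cost
$1+\sum_{a\in A}c(a)$. The optimal $s$-rooted $k$-arborescences are then the optimal
$k$-arborescences of $D$, extended by $k$ new arcs to their roots. Since $A$ is a transversal, a
minimum transversal spares at least $k$ copies of each $sv$, so its part in $A$ is already a
transversal. Thus the two instances have the same minimum transversals.

In Problem \ref{prob:2}, first test for each arc whether it is a transversal by itself. If none is,
then the average $x$ of the incidence vectors of all optimal $s$-rooted $k$-arborescences has all
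coordinates less than $1$. Let $B$ be an optimal $s$-rooted arborescence, with incidence vector
$\chi_B$. For small $\varepsilon>0$, the vector $(1-\varepsilon)x+\varepsilon k\chi_B$ is feasible in
Theorem \ref{thm:classical}(a), so $cx\le k\,c(B)$. Therefore the optimal $s$-rooted
$k$-arborescences are exactly the disjoint unions of $k$ optimal $s$-rooted arborescences.

Take $A'$ and $\cL_0$ from Theorem \ref{thm:classical}(b). Delete from $A'$ the arcs entering $s$,
and add $V$ and the singletons to $\cL_0$ to obtain $\cL$. An $s$-rooted arborescence enters
$W\subseteq V-s$ exactly once if and only if it has $|W|-1$ arcs inside $W$. So the family to be
blocked consists of the $\cL$-tight $k$-arborescences of $(V,A')$.
\end{proof}

From now on we consider Problem \ref{prob:3}, and denote its optimum by $\gamma_k$. In particular,
$\gamma_k=0$ means that there is no tight $k$-arborescence.

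\section{A graphic matroid for $\cL$-tight $k$-arborescences}\label{sec:matroid}

The \textbf{children} of a non-singleton $W\in\cL$ are the maximal members of $\cL$ properly contained
in $W$; they partition $W$. For an arc $a$, let $W_a$ be the smallest member containing both of its
ends, and let $T_a$ be the child of $W_a$ containing its tail. Define an undirected graph $G$ with
vertex set $\cL$ and edge set $A$ by letting $a$ join $T_a$ to the child of $W_a$ that contains the
head of $a$. Thus every edge joins two children of the same member. Let $M$ be the graphic matroid of
$G$, and let $r$ be its rank function. A \textbf{forest} always means an independent set of $M$.

\begin{lemma}\label{lem:forest}
\begin{enumerate}[(a)]
\item Let $\emptyset\ne Z\subseteq V$. A forest in which every edge joins two members meeting $Z$ has
at most $|Z|-1$ edges.
\item A set $B\subseteq A$ is a forest with $n-1$ edges if and only if $B[W]$ is a spanning tree of
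$W$ for every $W\in\cL$.
\item A set $F\subseteq A$ is a tight $k$-arborescence if and only if it is independent in $kM$, has
$k(n-1)$ arcs, and has at most $k$ arcs entering each node.
\end{enumerate}
\end{lemma}

\begin{proof}
The members meeting $Z$ form, under inclusion, a rooted tree with $|Z|$ leaves. If an inner vertex $W$
of this tree has $t_W$ children in it, then the forest has at most $t_W-1$ edges among them. As
$\sum_W(t_W-1)=|Z|-1$, we get (a).

For $Z=V$, this count shows that $B$ is a forest with $n-1$ edges if and only if it forms a spanning
tree on the children of each non-singleton member. By induction from the singletons upwards, this is
equivalent to the condition in (b).

Necessity in (c) follows from (b). Conversely, such an $F$ is the union of $k$ forests, which by (a)
are disjoint and have $n-1$ edges each. Now apply (b) and Theorem \ref{thm:edmonds} to each $F[W]$.
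\end{proof}

A \textbf{barrier} is a pair $(S,E)$ with $S\subseteq V$ and $E\subseteq A_S$ whose
\textbf{deficiency}
\[d=|S|-1-r(E)\]
is positive. Its \textbf{cut} is $C=A_S-E$, and its \textbf{value} is $|C|-kd+1$. When a barrier is
under discussion, $C$ and $d$ always have this meaning.

\begin{lemma}\label{lem:barrier}
\begin{enumerate}[(a)]
\item If $(S,E)$ is a barrier and $B$ is a tight arborescence, then $|B\cap C|\ge d$. Equality holds
if and only if $S$ contains the root of $B$ and $|B\cap E|=r(E)$.
\item For every transversal $H$ of the tight $k$-arborescences there is a barrier of value at most
$|H|$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The set $B\cap A_S$ has $|S|-1$ arcs if the root is in $S$, and $|S|$ arcs otherwise. Since $B$ is
a forest, at most $r(E)$ of them are in $E$.

(b) Consider, in the matroid $kM$, the family consisting of $k$ copies of $A_{\{v\}}-H$ for each node
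$v$. By Lemma \ref{lem:forest}(c), no $kn-k$ of these sets have independent distinct representatives.
So the condition of Theorem \ref{thm:rado} with $t=k$ fails for some subfamily. Let $S$ be the set of
nodes whose sets occur in it. The subfamily has at most $k|S|$ members, so $A_S-H$ has rank less than
$k(|S|-1)$ in $kM$. By Theorem \ref{thm:union}, some $E\subseteq A_S-H$ satisfies
\[|A_S-H-E|<k(|S|-1-r(E)).\]
Thus $(S,E)$ is a barrier with $|C-H|\le kd-1$, and $|H|\ge|C|-kd+1$.
\end{proof}

By part (a), a tight $k$-arborescence has at least $kd$ arcs in $C$. Together with part (b) this gives
the following.

\begin{cor}\label{cor:barrier}
If $\gamma_k\ge1$, then $\gamma_k$ is the minimum value of a barrier, and any $\gamma_k$ arcs from the
cut of a barrier of minimum value form a transversal.\qed
\end{cor}

\section{Blocking $\cL$-tight $k$-arborescences with double cuts}\label{sec:blocking}

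For $W\in\cL$ and $Z\subseteq W$, let
\[\Delta_W(Z)=\{a\in A[W]:\text{the head of $a$ is in $Z$ and }T_a\cap Z=\emptyset\},
\qquad f_W(Z)=|\Delta_W(Z)|.\]
Since $T_a$ is the largest member of $\cL$ that $a$ leaves, $f_W(Z)$ counts the arcs inside $W$ that
enter $Z$ and leave no member meeting $Z$. So $f_W$ is the function used in \cite{BP,BK}. If $Z_1,Z_2$
are non-empty disjoint subsets of $W$, then $\Delta_W(Z_1)\cup\Delta_W(Z_2)$ is a \textbf{double cut}.
The minimum size of a double cut is
\[\Theta=\min_{W\in\cL}\ \min\{f_W(Z_1)+f_W(Z_2):Z_1,Z_2\subseteq W\text{ are non-empty and
disjoint}\}.\]

\begin{claim}\label{cl:upper}
A tight $k$-arborescence has at least $k$ arcs in each double cut. Hence, if $\gamma_k\ge1$, then any
$\Theta-k+1$ arcs of a minimum double cut form a transversal, and $\gamma_k\le\Theta-k+1$.
\end{claim}

\begin{proof}
It is enough to show that a tight arborescence $B$ meets $\Delta_W(Z_1)\cup\Delta_W(Z_2)$. We may
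assume that the root of $B[W]$ is not in $Z_1$. The arcs of $B[W]$ with head in $Z_1$ then form a
forest with $|Z_1|$ edges. By Lemma \ref{lem:forest}(a), one of them has $T_a\cap Z_1=\emptyset$.
\end{proof}

The reverse inequality comes from the next lemma. The idea is that every barrier contains a double
cut, and that dropping the larger half of it lowers the deficiency by at most one.

\begin{lemma}\label{lem:key}
If $\Theta\ge2k-1$, then every barrier $(S,E)$ satisfies $|C|\ge\Theta+k(d-1)$.
\end{lemma}

\begin{proof}
We use induction on $|S|$. For $U\subseteq V$ put
\[g(U)=|S\cap U|-r(E[U]),\]
so that $g(V)=d+1\ge2$. The children of a non-singleton $W\in\cL$ fall into connected components of
the subgraph $(\cL,E)$ of $G$. Call the union of the children $W_1,\dots,W_t$ in one component a
\textbf{block} of $W$. For this block $X$, the set $E[X]$ consists of the edges of that component,
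which have rank $t-1$, and of the sets $E[W_i]$. Moreover, $E[W]$ is the disjoint union of the sets
$E[X]$ over the blocks of $W$. Each of these arc sets is the edge set of a union of components of
$(\cL,E)$, and rank is additive over components. Therefore
\begin{equation}\label{eq:g}
g(X)=1+\sum_{i=1}^t\bigl(g(W_i)-1\bigr),\qquad g(W)=\sum_{X\text{ a block of }W}g(X).
\end{equation}

\emph{Removing a block.} Suppose that a block $X$ meets $S$ and has $g(X)<d$. The set
$E'=E\cap A_{S-X}$ avoids $E[X]$, so $r(E')\le r(E)-r(E[X])$. Thus $(S-X,E')$ is a barrier with cut
$C-A_X$ and deficiency at least $d-g(X)$. By induction,
\begin{equation}\label{eq:remove}
|C|\ge|C\cap A_X|+\Theta+k\bigl(d-1-g(X)\bigr).
\end{equation}
This proves the lemma if $g(X)\le0$. So we may assume that every block meeting $S$ has $g(X)\ge1$.

\emph{Finding a double cut.} Let $W$ be an inclusionwise minimal member of $\cL$ with $g(W)\ge2$; it
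is not a singleton. Let $X$ be a block of $W$, or of a member inside $W$, that meets $S$. The children
forming $X$ have $g\le1$, while $g(X)\ge1$. By \eqref{eq:g}, $g$ equals $1$ on $X$ and on all these
children. In particular,
\begin{equation}\label{eq:meet}
g(X)=1,\text{ and each of the children forming $X$ meets $S$.}
\end{equation}
Blocks that miss $S$ have $g\le0$, so by \eqref{eq:g} there are two blocks $X_1,X_2$ of $W$ that meet
$S$. Let $Z_i=S\cap X_i$.

Consider an arc $a\in E[W]$ with head in $Z_i$. The component of $(\cL,E)$ containing $a$ defines a
block $X\subseteq X_i$ of $W_a$. This block meets $S$ in the head of $a$, and $T_a$ is one of the
children forming it. By \eqref{eq:meet}, $T_a$ meets $S\cap X_i=Z_i$, so $a\notin\Delta_W(Z_i)$. It
follows that $\Delta_W(Z_i)\subseteq C\cap A_{X_i}$, and hence
\[|C\cap A_{X_1}|+|C\cap A_{X_2}|\ge\Theta\ge2k-1.\]
If $d=1$, this gives $|C|\ge\Theta$, as required. If $d\ge2$, choose $i$ with $|C\cap A_{X_i}|\ge k$.
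Since $g(X_i)=1<d$, inequality \eqref{eq:remove} applies to $X_i$ and gives $|C|\ge\Theta+k(d-1)$.
\end{proof}

We now obtain the theorem of Bern\'ath and Kir\'aly \cite[Section 5]{BK}, together with a description
of when its hypothesis holds. The case $k=1$ is the formula of Bern\'ath and Pap \cite{BP}.

\begin{thm}\label{thm:main}
We have $\gamma_k\ge k$ if and only if $\Theta\ge2k-1$. In this case
\[\gamma_k=\Theta-k+1,\]
and any $\Theta-k+1$ arcs of a minimum double cut form a minimum transversal.
\end{thm}

\begin{proof}
If $\gamma_k\ge k$, then Claim \ref{cl:upper} gives $\Theta\ge2k-1$. Suppose that $\Theta\ge2k-1$. By
Lemma \ref{lem:key}, every barrier has value at least $\Theta-k+1$. By Lemma \ref{lem:barrier}(b),
$\gamma_k\ge\Theta-k+1\ge k$. The remaining assertions follow from Claim \ref{cl:upper}.
\end{proof}

For fixed $k$ one could finish as in \cite{BK}: try all sets of fewer than $k$ arcs, and if none is a
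transversal, compute a minimum double cut by the algorithm of \cite{BP}. The next section makes both
of these steps unnecessary.

\section{Finding a minimum transversal}\label{sec:alg}

By Corollary \ref{cor:barrier}, it suffices to find a barrier of minimum value. Say that a tight
arborescence $B$ \textbf{fits} a barrier if $|B\cap C|=d$. Theorem \ref{thm:main} tells us where to
look for an arborescence that fits a best barrier.

\begin{lemma}\label{lem:fit}
Suppose that $\gamma_k\ge2$. Let $(S,E)$ be a barrier of minimum value, and let $e\in C$. Then every
largest collection of disjoint tight arborescences in $D-e$ has a member that fits $(S,E)$.
\end{lemma}

\begin{proof}
Let the collection have $\nu$ members. As $\gamma_k\ge2$, we have $\nu\ge k$. Also $\Theta\le2\nu$:
otherwise Theorem \ref{thm:main} would give $\gamma_{\nu+1}\ge\nu+1\ge2$, and $D-e$ would contain
$\nu+1$ disjoint tight arborescences. By Corollary \ref{cor:barrier} and Claim \ref{cl:upper},
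\[|C|=\gamma_k-1+kd\le\Theta+k(d-1)\le\nu(d+1).\]
The $\nu$ arborescences are disjoint and avoid $e\in C$, so one of them has at most $d$ arcs in $C$.
By Lemma \ref{lem:barrier}(a), it has exactly $d$.
\end{proof}

\begin{lemma}\label{lem:closure}
Given a tight arborescence $B$ and an arc $b\in B$, one minimum cut computation finds a barrier of
least value among those that $B$ fits and whose cut contains $b$.
\end{lemma}

\begin{proof}
In $G$, the forest $B$ connects the children of each member. For $a\in A$, let $Q_a\subseteq B$ be the
edge set of the path joining the ends of $a$. The barriers in question are exactly the pairs
$S\subseteq V$, $E\subseteq A$ such that
\begin{enumerate}[(i)]
\item $S$ contains the root of $B$ and the head of $b$, and $b\notin E$;
\item if $a\in E$, then the head of $a$ is in $S$ and $Q_a\subseteq E$.
\end{enumerate}
Indeed, (ii) says that $E\subseteq A_S$ and $|B\cap E|=r(E)$, so the conditions are necessary by Lemma
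\ref{lem:barrier}(a). Conversely, they imply $d=|B\cap C|$, and this is positive because
$b\in B\cap C$. The pair $(V,\emptyset)$ satisfies them.

The value of such a barrier is
\[|A_S|-|E|-k\bigl(|S|-1-|B\cap E|\bigr)+1,\]
an affine function of the incidence vectors of $S$ and $E$. On these $0$--$1$ variables, (i) and (ii)
are constraints of the forms $x=0$, $x=1$ and $x\le y$. Minimizing an affine function under such
constraints is the closure problem, which reduces to one minimum cut computation \cite{Picard}.
\end{proof}

\begin{thm}\label{thm:alg}
Problems \ref{prob:1}, \ref{prob:2} and \ref{prob:3} can be solved in polynomial time, even if $k$ is
part of the input.
\end{thm}

\begin{proof}
By Theorem \ref{thm:reduction}, it is enough to solve Problem \ref{prob:3}. By Lemma
\ref{lem:forest}(c), matroid intersection finds a tight $j$-arborescence in any subgraph that has one.
Trying $j=1,\dots,|A|$ and decomposing by Theorem \ref{thm:edmonds}, we can therefore find a largest
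collection of disjoint tight arborescences in $D$, and in $D-e$ for each arc $e$. If one of these
collections has fewer than $k$ members, we get a minimum transversal of size $0$ or $1$.

Otherwise $\gamma_k\ge2$. For each $e\in A$, each $B$ in the collection found for $D-e$, and each
$b\in B$, apply Lemma \ref{lem:closure} in $D$. This takes at most $|A|^2$ minimum cut computations.
Every barrier of minimum value has a non-empty cut, so by Lemma \ref{lem:fit} the best barrier found
has minimum value. By Corollary \ref{cor:barrier} this value is $\gamma_k$, and we output any
$\gamma_k$ arcs of its cut.
\end{proof}

\section{Conclusion}

Barriers describe the optimum for every $k$, and when $\Theta\ge2k-1$ the best of them is no better
than a double cut. The resulting bound of $\Theta$ by twice the packing number is also what makes the
barriers searchable. The argument counts arcs, so it does not settle the weighted problem of
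\cite{BPunions}, in which each arc has its own price of deletion.

\end{document}
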